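\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ham}{\mathrm{Ham}}

\begin{document}
\title{Classification of Gibbs states for stochastic and dissipative\\ ideal fluid dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In finite dimensions, transport noise balanced by double-bracket dissipation preserves a Gibbs measure on each compact coadjoint orbit. Street and Takao asked what becomes of these measures for an ideal fluid. We classify the Gibbs states of the two-dimensional fluid on any closed surface and at any temperature, among all vorticity distributions of finite renormalised energy. Every such state is a unique mixture of states made of a white noise and a square-summable family of point vortices, and we find the exact range of temperatures in which each of these exists. Thus the ensembles of Onsager and Kraichnan, together with their interacting superpositions, are the only equilibria. Each extremal state is a limit of finite point vortex ensembles and carries a stationary solution of the stochastic dissipative Euler equation, which is mixing for bracket-generating noise. In dimension three and higher, every Gibbs state on fields of finite energy has zero vorticity.
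\end{abstract}

\tableofcontents

\section{Introduction}

Arnold's description of ideal hydrodynamics \cite{Arn66} makes the Euler equation a Hamiltonian system on the coadjoint orbits of the group of volume-preserving diffeomorphisms. To do statistical mechanics for a Hamiltonian system, one multiplies its Liouville measure by the Boltzmann factor $e^{-\beta H}$. The orbits of a fluid are typically infinite dimensional and come with no Liouville measure, so the classical theories all begin by replacing the phase space. Onsager \cite{Ons49} used point vortices. Kraichnan \cite{Kra67} truncated in Fourier space and found the Gaussian energy--enstrophy ensemble. Miller \cite{Mil90} and Robert and Sommeria \cite{RS91} used a coarse-grained description. None of these procedures tells us which Gibbs measures the fluid itself possesses.

The question has a dynamical form in stochastic geometric mechanics. Street and Takao \cite{ST23} showed that, in finite dimensions, the transport noise of Holm \cite{Hol15} together with a matching double-bracket dissipation preserves the Gibbs measure on a coadjoint orbit. For the vorticity $\omega$ of a fluid on a surface, their system is the \emph{dissipative SALT-Euler equation}
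\begin{equation}\label{eq:salt}
\diff\omega+(u+v)\cdot\nabla\omega\,\diff t+\sigma\sum_i\nabla^\perp\psi_i\cdot\nabla\omega\circ\diff W^i_t=0,
\qquad v=-\frac{\beta\sigma^2}{2}\sum_i\scp{u\cdot\nabla\omega}{\psi_i}\nabla^\perp\psi_i ,
\end{equation}
where $u=\nabla^\perp(-\Delta)^{-1}\omega$. They leave open what corresponds to the Gibbs measure here. They expect it to live on the coadjoint orbits, and they suggest looking for it either as a limit of point vortex ensembles or as the restriction of a Gaussian measure to an orbit.

Our goal is to determine all the Gibbs measures. On a finite-dimensional orbit, the Liouville measure is characterised up to a constant by its invariance under the group. We therefore call a probability measure $\mu$ a \emph{Gibbs state} if $e^{\beta H}\mu$ is invariant under the coadjoint action. This property is forced if $\mu$ is to be preserved by the noise and dissipation in \eqref{eq:salt} for every choice of noise field (Proposition \ref{prop:forced}). We allow the vorticity to be any distribution of finite renormalised energy, and we make no assumption on moments, Gaussianity or independence.

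Our main result, Theorem \ref{thm:main}, is as follows. On a closed surface with area measure $m$ of total mass one, every Gibbs state is a unique mixture of the measures $Z^{-1}e^{-\beta H}\nu_{a,\Gamma}$, where $\nu_{a,\Gamma}$ is the law of
\begin{equation}\label{eq:omega}
\omega=a\,\mathsf w+\sum_i\Gamma_i(\delta_{x_i}-m),\qquad a\ge0,\quad \sum_i\Gamma_i^2<\infty .
\end{equation}
Here $\mathsf w$ is a white noise and the points $x_i$ are independent and uniform. The partition function $Z$ is finite precisely when
\begin{equation}\label{eq:window}
\lambda_1+\beta a^2>0\qquad\text{and}\qquad 4\pi(|S|-1)+\beta\sum_{i<j\in S}\Gamma_i\Gamma_j>0\quad\text{whenever }2\le|S|<\infty ,
\end{equation}
where $\lambda_1$ is the first positive eigenvalue of $-\Delta$. All of these states are limits of point vortex ensembles, so the first suggestion of \cite{ST23} produces every extremal Gibbs state. On the other hand, no Gibbs state charges the orbit of a non-zero smooth vorticity. In dimension $d\ge3$, every Gibbs state on fields of finite energy has zero vorticity (Theorem \ref{thm:3d}). We also construct a stationary, mixing solution of \eqref{eq:salt} for each extremal state (Theorem \ref{thm:dyn}).

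The main difficulty is that the measure $e^{\beta H}\mu$ could have infinite mass, as Liouville measures on non-compact phase spaces usually do. Theorems of de Finetti type do not apply to such measures. We prove that the mass is in fact at most one. To do so, we stir the fluid with an auxiliary stochastic flow and show that the expected renormalised energy of \emph{every} vorticity tends to zero. This rests on a gradient estimate for the two-point motion that is uniform in time and in the distance between the two points.

\paragraph{Related works.}
Earlier work constructs particular invariant measures. Albeverio and Cruzeiro \cite{AC90} and Flandoli \cite{Fla18} obtained stationary Euler solutions with white noise vorticity, and Flandoli and Luo \cite{FL19} added transport noise. Section \ref{sec:stationary} follows the point vortex approximation of \cite{Fla18,FL19} and uses a gradient bound of the kind found in \cite{FL19}. Grotto and Peccati \cite{GP21} proved infinitesimal invariance under the Euler dynamics for completely random measures, which are the closest relatives of \eqref{eq:omega}. Grotto and Romito \cite{GR20} derived the energy--enstrophy measure from point vortices for $\beta\ge0$. We borrow their splitting of the Green function and their use of renormalised double integrals. For finitely many vortices, the critical temperatures were computed by Andreasson and Svensson \cite{AS25}. Recent uniform bounds on partition functions with equal charges are in \cite{WZ26,DRG26}.

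The classification results that we know of concern other settings. Bedrossian and Latocca \cite{BL23} and Liu \cite{Liu26} study which Gaussian measures with independent Fourier modes are invariant under the Euler flow. Neeb \cite{Nee26} classifies the finite-dimensional coadjoint orbits that carry Gibbs ensembles of linear Hamiltonians. Our use of Jensen's inequality is modelled on a basic fact of that theory, namely that the Hamiltonians with finite partition function form an invariant convex set. Once the Liouville measure is known to be finite, the form \eqref{eq:omega} comes from Kallenberg's theorem on exchangeable increments \cite{Kal73}.

\paragraph{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} defines the renormalised energy and the measures \eqref{eq:omega}.
\item Section \ref{sec:class} proves the classification, first on surfaces and then in higher dimensions.
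\item Section \ref{sec:dyn} relates Gibbs states to the dynamics \eqref{eq:salt}, in both directions.
\item Section \ref{sec:examples} gives examples, and Section \ref{sec:summary} discusses what remains open. The moment and partition function estimates are proved in Appendix \ref{app}.
\end{itemize}

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Vorticity on a surface}
Except in Section \ref{sec:3d}, $M$ is a closed, connected, oriented Riemannian surface with $m(M)=1$. For $\varphi\in C^\infty(M)$ we write $\xi_\varphi=\nabla^\perp\varphi$. The flows of such fields, with $\varphi$ depending on time, form the group $\Ham(M)$. If $M$ is simply connected, as in \cite{ST23}, this is the whole group of diffeomorphisms preserving the area form. In positive genus, working with $\Ham(M)$ means that the velocity is required to have a stream function.

A \emph{vorticity} is a distribution $\omega$ with $\scp{\omega}{1}=0$. The coadjoint action is $\scp{g\omega}{\varphi}=\scp{\omega}{\varphi\circ g}$. A \emph{cylinder function} has the form $F=f(\scp{\omega}{\varphi_1},\dots,\scp{\omega}{\varphi_n})$, where $f$ is smooth and grows at most polynomially together with all its derivatives. We write $X_\varphi$ for the derivative of a function of $\omega$ along the flow of $\xi_\varphi$, so that $X_\varphi\scp{\omega}{\psi}=\scp{\omega}{\xi_\varphi\psi}$.

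Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of $-\Delta$, with orthonormal eigenfunctions $e_j$, and let $G=\sum_j\lambda_j^{-1}e_j\otimes e_j$ be the Green function. In isothermal coordinates, $G+\frac1{2\pi}\log|z-w|$ is smooth. The \emph{Robin function} $R\in C^\infty(M)$ is the value of $G+\frac1{2\pi}\log\operatorname{dist}$ on the diagonal, shifted by a constant so as to have mean zero.

\subsection{Kernels singular on the diagonal}
Let $\mathsf C$ be $M\times M$ with the diagonal removed. Near the diagonal write $y=\exp_x(e^\rho\theta)$, with $(x,\theta)$ in the unit tangent bundle $SM$. As in the $b$-calculus \cite{Mel93}, we give $\mathsf C$ a Riemannian metric that is a product on the end $SM\times(-\infty,\rho_0]$. Derivatives on $\mathsf C$ are measured in this metric. Means and $L^q$ norms are always taken with respect to $m\otimes m$, whose density on the end is comparable to $e^{2\rho}$.

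Let $\K$ be the Fr\'echet space of functions $k\in C^\infty(\mathsf C)$ such that
\[
\|k\|_n:=\|k\|_{L^1}+\sum_{j=1}^n\sup_{\mathsf C}|\nabla^jk|<\infty\qquad\text{for all }n\ge1 .
\]
On the end, $|k|\le C(1+|\rho|)\|k\|_1$. The space $\K$ contains $G$ and all \emph{smooth kernels}, by which we mean elements of $C^\infty(M\times M)$. We say that $k_j\to k$ \emph{boundedly} if $(k_j)$ is bounded in $\K$ and converges pointwise on $\mathsf C$. For a bounded sequence, this is equivalent to convergence in $C^\infty_{\rm loc}(\mathsf C)$, and also to convergence in any $L^q$ with $q<\infty$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi_\eta=\chi(\rho-\log\eta)$ for small $\eta>0$. If $p_\eta\in\mathsf C$ is a point with $\rho=\log\eta$, then the smooth kernels
\begin{equation}\label{eq:cutoff}
k^\eta:=(1-\chi_\eta)k+\chi_\eta\,k(p_\eta)
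\end{equation}
converge boundedly to $k$ as $\eta\to0$.

The vector field $V_\varphi=(\xi_\varphi(x),\xi_\varphi(y))$ is tangent to the diagonal. By Taylor's formula, its coefficients on the end are smooth in $(x,\theta,e^\rho)$ up to $e^\rho=0$, and its length is at most $C\|\varphi\|_{C^2}$. Hence $V_\varphi k$ is a bounded function in $\K$ for each $k\in\K$. As $\rho\to-\infty$, the field $V_\varphi$ tends to the tangent lift $\bar V_\varphi$ of $\xi_\varphi$ to $TM\setminus0\cong SM\times\R$. This lift is invariant under translation in $\rho$ and preserves the volume $e^{2\rho}\,\diff m\,\diff\theta\,\diff\rho$. Taylor's formula also gives, for $k^g(x,y):=k(gx,gy)$ and $g\in\Ham(M)$,
\begin{equation}\label{eq:poly}
\|k^g\|_n\le C_n\big(1+\|g\|_{C^{n+1}}+\|g^{-1}\|_{C^{n+1}}\big)^{C_n}\|k\|_n .
\end{equation}

\subsection{Renormalised energy}

\begin{definition}\label{def:X}
A vorticity $\omega$ has \emph{finite renormalised energy} if there is a finite positive measure $c_\omega$ on $M$ such that
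\begin{equation}\label{eq:Q}
Q_\omega(k):=\scp{\omega\otimes\omega}{k}-\int_Mk(x,x)\,\diff c_\omega(x)
\end{equation}
extends from smooth kernels to a linear functional on $\K$ that is continuous under bounded convergence. We denote the set of such vorticities by $\X$, and put
\[
H(\omega)=\frac12Q_\omega(G)+\frac12\int_MR\,\diff c_\omega,\qquad \kappa(\omega)=c_\omega(M).
\]
\end{definition}

Testing with $f(x)\chi_\eta$, which tends to zero boundedly, shows that $\omega$ determines $c_\omega$. By \eqref{eq:cutoff} it also determines $Q_\omega$. Both are thereby measurable for the $\sigma$-algebra on $\X$ generated by the maps $\scp{\cdot}{\varphi}$. Since $Q_\omega$ is continuous on $\K$, we have $|Q_\omega(k)|\le C\|k\|_n$ with $C$ and $n$ depending on $\omega$. The set $\X$ is invariant under $\Ham(M)$, with
\begin{equation}\label{eq:equiv}
c_{g\omega}=g_*c_\omega,\qquad Q_{g\omega}(k)=Q_\omega(k^g).
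\end{equation}
Consequently $\kappa$ is a Casimir, $H$ is smooth along the flow of each $\xi_\varphi$, and
\[
T_\varphi:=X_\varphi H=\frac12Q_\omega(V_\varphi G)+\frac12\int_M\xi_\varphi R\,\diff c_\omega .
\]
For smooth $\omega$ one has $T_\varphi=\scp{u\cdot\nabla\omega}{\varphi}$. This is the symmetrised form of the Euler nonlinearity \cite{Sch95}.

\begin{remark}\label{rmk:examples}
The set $\X$ contains the standard phase spaces.

(a) Every vorticity in the Sobolev space $H^{-1}$ lies in $\X$, with $c_\omega=0$ and $H=\frac12\|u\|_{L^2}^2$. Indeed, in coordinates $(x,w=y-x)$ a kernel in $\K$ satisfies $|\partial_x^\gamma\partial_w^{\gamma'}k|\le C|w|^{-|\gamma'|}$ for $|\gamma'|\ge1$. It therefore defines a pseudodifferential operator of order $-2$. Bounded sets of $\K$ thus give bounded sets of operators $H^{-1}\to H^1$, and continuity under bounded convergence follows by approximating $\omega$ with smooth functions.

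(b) Let $\omega$ be a finite signed measure such that $G$ is $|\omega|\otimes|\omega|$-integrable on $\mathsf C$, and let $\Gamma_i\delta_{x_i}$ be its atoms. By dominated convergence, $\omega\in\X$ with $c_\omega=\sum\Gamma_i^2\delta_{x_i}$. For a finite sum $\omega=\sum\Gamma_i(\delta_{x_i}-m)$ we recover the point vortex Hamiltonian of a curved surface \cite{BK15},
\begin{equation}\label{eq:pv}
H=\sum_{i<j}\Gamma_i\Gamma_jG(x_i,x_j)+\frac12\sum_i\Gamma_i^2R(x_i).
\end{equation}
\end{remark}

\subsection{White noise and point vortices}
A \emph{parameter} is a pair $\alpha=(a,\Gamma)$, where $a\ge0$ and $\Gamma$ is an unordered, square-summable family of non-zero real numbers. The family may be empty, finite or infinite, and we list it by decreasing absolute value. Put $\kappa_\alpha=a^2+\sum\Gamma_i^2$.

Let $\mathsf w=\sum_jZ_je_j$, where the $Z_j$ are standard Gaussians, and let the $x_i$ have law $m$, all independently. The series \eqref{eq:omega} converges in mean square in $H^{-2}$. Its law $\nu_\alpha$ is invariant under $\Ham(M)$. We approximate $\alpha$ by $\alpha^N=(0,\Gamma^N)$, where $\Gamma^N$ consists of the $\Gamma_i$ with $i\le N$ and, if $a>0$, of the numbers
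\begin{equation}\label{eq:gamma}
\gamma_j=\frac{a}{\sqrt{j\,h_N}},\qquad 1\le j\le N,\qquad h_N=\sum_{j\le N}\frac1j .
\end{equation}
We also put $H_\eta(\omega)=\frac12\scp{\omega\otimes\omega}{(1-\chi_\eta)G+\chi_\eta R(x)}$. Both $H_\eta$ and $X_\varphi H_\eta$ are continuous on every Sobolev space.

\begin{lemma}\label{lem:noise}
Let $\alpha$ be a parameter and $2\le q<\infty$.
\begin{enumerate}
\item[(i)] $\nu_{\alpha^N}\to\nu_\alpha$ weakly on $H^{-2}$.
\item[(ii)] Almost every sample of \eqref{eq:omega} lies in $\X$, with $c_\omega=a^2m+\sum\Gamma_i^2\delta_{x_i}$.
\item[(iii)] For smooth $\varphi$ and $k\in\K$,
\[
\|\scp{\omega}{\varphi}\|_{L^q(\nu_\alpha)}\le C_q\kappa_\alpha^{1/2}\|\varphi\|_{L^q},\qquad \|Q_\omega(k)\|_{L^q(\nu_\alpha)}\le C_q\kappa_\alpha\|k\|_{L^q}.
\]
In particular, $\|T_\varphi\|_{L^q(\nu_\alpha)}\le C_q\kappa_\alpha\|\varphi\|_{C^2}$.
\item[(iv)] As $\eta\to0$, we have $H_\eta\to H$ and $X_\varphi H_\eta\to T_\varphi$ in $L^q(\nu_\alpha)$, uniformly for bounded $\kappa_\alpha$.
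\end{enumerate}
\end{lemma}
\begin{proof}
This is proved in Appendix \ref{app:noise}.
\end{proof}

\subsection{Exchangeability}\label{sec:cited}
We use the following two published results.

\smallskip\noindent\emph{Kallenberg's theorem} \cite{Kal73}, \cite[Theorem 16.21]{Kal02}. Let $(Y_t)_{t\in[0,1]}$ be a real process that is continuous in probability, has exchangeable increments and satisfies $Y_0=Y_1=0$. Then $Y$ has the law of
\[
aB_t+\sum_i\Gamma_i\big(\mathbf 1_{\{\tau_i\le t\}}-t\big),
\]
where $B$ is a Brownian bridge, the $\tau_i$ are uniform on $[0,1]$, and $(a,\Gamma)$ is a random parameter, all independent. The law of $Y$ determines the law of $(a,\Gamma)$.

\smallskip\noindent\emph{Approximation by diffeomorphisms} \cite{BG03}. Every Lebesgue measure-preserving map of the open unit square is an $L^2$ limit of time-one maps of smooth, time-dependent, compactly supported, divergence-free vector fields.

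\smallskip
The complement of a cut locus in $M$ is an open disc of full measure, and it admits an area-preserving diffeomorphism onto the open unit square \cite{GS79}. Hence every measure-preserving map of $(M,m)$ is a limit in measure of elements of $\Ham(M)$.

\section{Classification of Gibbs states}\label{sec:class}

\begin{definition}
A probability measure $\mu$ on $\X$ is a \emph{Gibbs state} at inverse temperature $\beta\in\R$ if the $\sigma$-finite measure $\nu=e^{\beta H}\mu$ is invariant under $\Ham(M)$. We call $\nu$ its \emph{Liouville measure}.
\end{definition}

We say that $\alpha$ is \emph{$\beta$-admissible} if \eqref{eq:window} holds. We write
\[
Z(\beta,\alpha)=\int e^{-\beta H}\,\diff\nu_\alpha,\qquad \mu_{\beta,\alpha}=Z(\beta,\alpha)^{-1}e^{-\beta H}\nu_\alpha\quad\text{if }Z(\beta,\alpha)<\infty .
\]

\begin{theorem}[Classification of Gibbs states]\label{thm:main}
Let $\beta\in\R$.
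\begin{enumerate}
\item[(i)] $Z(\beta,\alpha)<\infty$ if and only if $\alpha$ is $\beta$-admissible.
\item[(ii)] The map $\pi\mapsto\int\mu_{\beta,\alpha}\,\pi(\diff\alpha)$ is a bijection from the probability measures on $\beta$-admissible parameters onto the Gibbs states at inverse temperature $\beta$.
\item[(iii)] Each extremal state $\mu_{\beta,\alpha}$ is the weak limit in $H^{-2}$ of the Gibbs measures $\mu_{\beta,\alpha^N}$ of finitely many point vortices.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Averaging over a stochastic flow}

Embed $M$ in a Euclidean space, and let $\varphi_1,\dots,\varphi_r$ be the restrictions to $M$ of the monomials of degree at most three. Their linear combinations realise arbitrary differentials at any two distinct points, and arbitrary $2$-jets at any one point. Therefore the fields $V_i=V_{\varphi_i}$ span every tangent space of $\mathsf C$. Since $SL_2(\R)$ is transitive on $\R^2\setminus0$, their limits $\bar V_i$ span every tangent space of $SM\times\R$. It follows that
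\[
L=\frac12\sum_iV_i^2
\]
is uniformly elliptic on $\mathsf C$, with coefficients bounded together with all their derivatives. Along the end it converges to the elliptic operator $L_0=\frac12\sum\bar V_i^2$ on $SM\times\R$, which commutes with $\partial_\rho$.

\begin{lemma}[Gradient estimate]\label{lem:gradient}
There is a constant $C$ such that $\sup|\nabla k|\le C\sup|Lk|$ for all $k\in\K$. If $k$ has mean zero, then $\|k\|_n\le C_n\sum_{j=1}^n\sup|L^jk|$ for every $n$.
\end{lemma}

\begin{proof}
Suppose the first estimate fails. Then there are $k_j\in\K$ and $p_j\in\mathsf C$ with
\[
\sup|\nabla k_j|=1,\qquad |\nabla k_j(p_j)|\ge\tfrac12,\qquad k_j(p_j)=0,\qquad \sup|Lk_j|\to0 .
\]
By interior $W^{2,q}$ estimates, the $k_j$ are precompact in $C^1$ on balls of any fixed radius about $p_j$. After passing to a subsequence, there are two cases.

\emph{Case 1: the points $p_j$ converge in $\mathsf C$.} We obtain a non-constant smooth function $k$ on $\mathsf C$ with $Lk=0$ and $|\nabla k|\le1$. Multiply by $(1-\chi_\eta)k$ and integrate by parts against $m\otimes m$, which the $V_i$ preserve. The term in which the cut-off is differentiated is $O(\eta^2|\log\eta|)$. Hence $\sum_i\|V_ik\|_{L^2}^2=0$, and $k$ is constant because $\mathsf C$ is connected. This is a contradiction.

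\emph{Case 2: the points $p_j$ escape along the end.} After translating in $\rho$, we obtain a non-constant smooth function $k$ on $SM\times\R$ with $L_0k=0$ and $|\nabla k|\le1$. The function $w=\partial_\rho k$ is bounded and $L_0$-harmonic. By interior estimates, so is $\partial_\rho w$.

Let $s=\sup\partial_\rho w$. Since $SM$ is compact, some sequence of translates of $w$ converges in $C^\infty_{\rm loc}$ to a bounded harmonic function $\tilde w$ for which $\partial_\rho\tilde w$ attains the maximum value $s$. The strong maximum principle gives $\partial_\rho\tilde w\equiv s$, and boundedness forces $s=0$. The same argument applies to the infimum. Thus $w$ is a function on $SM$, and by the maximum principle it is a constant $b$. We conclude that $k=b\rho+k_0(x,\theta)$.

If $b=0$, the maximum principle shows that $k$ is constant, which is a contradiction. If $b\neq0$, put $f=e^{-2k/b}$. Then
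\[
L_0f=\frac{2}{b^2}\,f\sum_i(\bar V_ik)^2>0 .
\]
On the other hand, $2L_0f$ is the divergence of $\sum_i(\bar V_if)\bar V_i$ with respect to $e^{2\rho}\,\diff m\,\diff\theta\,\diff\rho$. Since $e^{2\rho}f$ does not depend on $\rho$, this field has the same flux through $\{\rho=0\}$ as through $\{\rho=1\}$. So $L_0f$ integrates to zero over $SM\times[0,1]$, which is again a contradiction.

For the second estimate, note that $\|k\|_{L^1}\le C\sup|\nabla k|$ when $k$ has mean zero. The higher derivatives at a point $p$ are bounded by applying interior elliptic regularity repeatedly to $k-k(p)$ on a ball of fixed radius about $p$.
\end{proof}

\begin{remark}
The translation argument in Case 2 is the one behind the Choquet--Deny theorem. Excluding $b\ne0$ amounts to showing that the Lyapunov exponent of the flow below does not vanish, in the spirit of Furstenberg \cite{Fur63}.
\end{remark}

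Let $g_t$ be the stochastic flow of $\diff x=\sum_i\xi_{\varphi_i}(x)\circ\diff W^i_t$. It takes values in $\Ham(M)$, since this group is closed in the $C^\infty$ topology and contains the Wong--Zakai approximations. The $C^n$ norms of $g_t$ and $g_t^{-1}$ have finite moments of all orders \cite{Kif88}. By \eqref{eq:poly}, the formula $P_tk=\E\,k^{g_t}$ therefore defines a semigroup on $\K$.

\begin{proposition}\label{prop:average}
If $k\in\K$ has mean zero, then $P_tk\to0$ boundedly as $t\to\infty$. For every $\omega\in\X$ and every smooth $\varphi$ of mean zero,
\begin{equation}\label{eq:limits}
\lim_{t\to\infty}\E\,H(g_t\omega)=0,\qquad \lim_{t\to\infty}\E\,\scp{g_t\omega}{\varphi}^2=\kappa(\omega)\|\varphi\|_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
It\^o's formula gives $\partial_tP_tk=P_tLk$, and the semigroup property then gives $LP_tk=P_tLk$. For $j\ge1$ the function $L^jk$ is bounded, so $\sup|L^jP_tk|\le\sup|L^jk|$. Since $P_tk$ has mean zero, Lemma \ref{lem:gradient} shows that $(P_tk)_{t\ge0}$ is bounded in $\K$. Moreover,
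\[
\frac{\diff}{\diff t}\|P_tk\|_{L^2}^2=-\sum_i\|V_iP_tk\|_{L^2}^2 .
\]
The right-hand side tends to zero along some sequence of times. Along a subsequence, $P_tk$ then converges boundedly to a constant, which must be zero. As $\|P_tk\|_{L^2}$ is non-increasing, the first claim follows.

Next, for all $k\in\K$ and $\omega\in\X$,
\begin{equation}\label{eq:fubini}
\E\,Q_\omega(k^{g_t})=Q_\omega(P_tk).
\end{equation}
For smooth kernels this holds because $\omega$ has finite order. For general $k$, apply it to $k^\eta$ and let $\eta\to0$. The left side converges by \eqref{eq:poly} and dominated convergence. The right side converges because $P_tk^\eta\to P_tk$ boundedly.

The one-point motion is an elliptic diffusion preserving $m$. Hence $\E f(g_tx)\to\int f\,\diff m$ uniformly in $x$ for every smooth $f$. By \eqref{eq:Q}, \eqref{eq:equiv} and \eqref{eq:fubini},
\begin{align*}
2\,\E\,H(g_t\omega)&=Q_\omega(P_tG)+\int\E\,R(g_tx)\,\diff c_\omega(x),\\
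\E\,\scp{g_t\omega}{\varphi}^2&=Q_\omega\big(P_t(\varphi\otimes\varphi)\big)+\int\E\,\varphi(g_tx)^2\,\diff c_\omega(x).
\end{align*}
Since $G$, $R$ and $\varphi\otimes\varphi$ have mean zero, \eqref{eq:limits} follows.
\end{proof}

\subsection{Identification of the Liouville measure}

\begin{proposition}\label{prop:liouville}
The Liouville measure $\nu$ of a Gibbs state satisfies $\nu(\X)\le1$. There is a unique finite measure $\pi_0$ on the set of parameters such that $\nu=\int\nu_\alpha\,\pi_0(\diff\alpha)$.
\end{proposition}

\begin{proof}
By Jensen's inequality, Tonelli's theorem and the invariance of $\nu$,
\[
\int\exp\big(-\beta\,\E H(g_t\omega)\big)\,\diff\nu(\omega)\le\E\int e^{-\beta H(g_t\omega)}\,\diff\nu(\omega)=\int e^{-\beta H}\,\diff\nu=1 .
\]
By \eqref{eq:limits}, the integrand on the left tends to $1$ at every point of $\X$. Fatou's lemma gives $\nu(\X)\le1$.

The sets $\{n-1\le\kappa<n\}$ are invariant. By restricting and normalising, it suffices to represent an invariant probability measure $\nu$ carried by $\{\kappa\le n\}$. For $A>0$ and smooth $\varphi$ of mean zero, invariance and concavity give
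\[
\int\min\big(\scp{\omega}{\varphi}^2,A\big)\,\diff\nu\le\int\min\big(\E\scp{g_t\omega}{\varphi}^2,A\big)\,\diff\nu .
\]
Letting $t\to\infty$ and then $A\to\infty$, we find $\int\scp{\omega}{\varphi}^2\,\diff\nu\le n\|\varphi\|_{L^2}^2$. Thus $\varphi\mapsto\scp{\omega}{\varphi}$ extends to a bounded operator $L^2(m)\to L^2(\nu)$ that vanishes on constants.

The joint laws of the variables $\scp{\omega}{\varphi}$, $\varphi\in L^2(m)$, are unchanged when every $\varphi$ is composed with the same $g\in\Ham(M)$. If measure-preserving maps $g_j$ converge in measure to a measure-preserving map $g$, then $\varphi\circ g_j\to\varphi\circ g$ in $L^2$. By Section \ref{sec:cited}, the joint laws are therefore invariant under all measure-preserving maps of $M$.

Choose an isomorphism of measure spaces $\iota:(M,m)\to[0,1]$ and put $Y_t=\scp{\omega}{\mathbf 1_{\{\iota\le t\}}}$. This process is continuous in probability, has exchangeable increments and vanishes at $0$ and $1$. Let $\pi_0$ be the law of the parameter in Kallenberg's theorem. When $\varphi$ is a step function of $\iota$, the variable $\scp{\omega}{\varphi}$ has the same law under $\nu$ as under $\int\nu_\alpha\,\pi_0(\diff\alpha)$. Under either measure it depends continuously in probability on $\varphi\in L^2$. So the two measures have the same characteristic functional, and they coincide. Uniqueness of $\pi_0$ is the last assertion of Kallenberg's theorem.
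\end{proof}

\subsection{The range of temperatures}

\begin{proposition}\label{prop:Z}
If $Z(\beta,\alpha)<\infty$, then $\alpha$ is $\beta$-admissible. If $\alpha$ is $\beta$-admissible, then there is $p>1$ such that $\limsup_{N\to\infty}Z(p\beta,\alpha^N)<\infty$.
\end{proposition}
\begin{proof}
This is proved in Appendix \ref{app:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:noise}(i) and (iv), the law of $(\omega,H)$ under $\nu_{\alpha^N}$ converges to its law under $\nu_\alpha$. If $\alpha$ is admissible, Proposition \ref{prop:Z} makes $e^{-\beta H}$ uniformly integrable along this sequence, and Fatou's lemma gives $e^{-\beta H}\in L^p(\nu_\alpha)$. Together with the first assertion of that proposition, this proves (i) and (iii).

Any mixture of the $\mu_{\beta,\alpha}$ is a Gibbs state, since each $\nu_\alpha$ is invariant. Conversely, Proposition \ref{prop:liouville} writes a Gibbs state as $\mu=\int e^{-\beta H}\nu_\alpha\,\pi_0(\diff\alpha)$. Then $\pi=Z(\beta,\cdot)\,\pi_0$ is a probability measure. By (i) it is carried by admissible parameters, and $\mu=\int\mu_{\beta,\alpha}\,\pi(\diff\alpha)$. It is unique because $\pi_0$ is unique.
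\end{proof}

\begin{corollary}\label{cor}
\emph{(a)} Every Gibbs state gives mass zero to $H^{-1}\setminus\{0\}$.

\emph{(b)} If $f\in L^\infty(\nu_\alpha)$ and $f\nu_\alpha$ is invariant under $\Ham(M)$, then $f$ is constant.
\end{corollary}
\begin{proof}
For (a), note that $\kappa=0$ on $H^{-1}$. Under $\nu_\alpha$ we have $\kappa=\kappa_\alpha$ almost surely, and $\kappa_\alpha=0$ forces $\nu_\alpha=\delta_0$. For (b), the measures $(1\pm\epsilon f)\nu_\alpha$ are positive and invariant when $\epsilon$ is small, and their sum is $2\nu_\alpha$. By Theorem \ref{thm:main}(ii) with $\beta=0$, both are multiples of $\nu_\alpha$.
\end{proof}

\subsection{Dimension three and higher}\label{sec:3d}

In this subsection $M$ is a closed oriented Riemannian manifold of dimension $d\ge3$. The phase space consists of the divergence-free fields $u\in L^2$, with $H=\frac12\|u\|_{L^2}^2$. A volume-preserving diffeomorphism acts on it by the bounded operator defined by $\scp{gu}{\zeta}=\scp{u}{g^*\zeta}$ for divergence-free $\zeta$. Along the flow of a smooth divergence-free field $\xi$ we have
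\[
X_\xi\scp{u}{\zeta}=\scp{u}{[\xi,\zeta]},\qquad X_\xi H=-\scp{u}{\nabla_u\xi}.
\]
These are standard for smooth $u$ and extend to $u\in L^2$ by continuity.

\begin{theorem}\label{thm:3d}
Let $\nu$ be a measure on this phase space that is invariant under the flows of smooth divergence-free fields and finite on each set $\{H\le E\}$. Then $\diff u^\flat=0$ for $\nu$-almost every $u$. In particular, if $M$ is simply connected, the only Gibbs state at any $\beta\in\R$ is the fluid at rest.
\end{theorem}

\begin{proof}
Let $\xi,\eta,\zeta$ be smooth divergence-free fields and let $h\in C_c^\infty(\R)$. Differentiating $\int\scp{u}{\eta}e^{\mathrm i\scp{u}{\zeta}}h(H)\,\diff\nu$ along the flow of $\xi$ gives
\begin{equation}\label{eq:ibp}
\Big|\int\scp{u}{[\xi,\eta]}\,e^{\mathrm i\scp{u}{\zeta}}h(H)\,\diff\nu\Big|\le C\|\xi\|_{C^1}\int_{\{H\le E\}}|\scp{u}{\eta}|\,\diff\nu ,
\end{equation}
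where $C$ and $E$ depend only on $\zeta$ and $h$. By bilinearity, $\xi$ and $\eta$ may be taken complex.

Work in a small chart in which the volume form is $\diff x$. Let $f,b$ be smooth and supported in the chart, with $b=1$ near the support of $f$. Let $\Lambda_n$ be the set of $k=(k_1,k_2,k_3,0,\dots,0)\in\mathbb Z^d$ with $|k_1|,|k_2|\le n$ and $n\le k_3\le2n$. Put $f_k=fe^{\mathrm ik\cdot x}/(\mathrm ik_3)$ and $b_k=be^{-\mathrm ik\cdot x}/(-\mathrm ik_3)$, and define the divergence-free fields
\begin{align*}
\xi_k&=(\partial_3f_k)\,\partial_1-(\partial_1f_k)\,\partial_3=e^{\mathrm ik\cdot x}\Big(f\big(\partial_1-\tfrac{k_1}{k_3}\partial_3\big)+\tfrac1{k_3}\xi'\Big),\\
\eta_k&=(\partial_3b_k)\,\partial_2-(\partial_2b_k)\,\partial_3=e^{-\mathrm ik\cdot x}\Big(b\big(\partial_2-\tfrac{k_2}{k_3}\partial_3\big)+\tfrac1{k_3}\eta'\Big).
\end{align*}
Here $\xi'$ and $\eta'$ are smooth fields that do not depend on $k$.

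For divergence-free fields, $[\xi,\eta]^j=\sum_i\partial_i(\xi^i\eta^j-\eta^i\xi^j)$, so the oscillations cancel in $[\xi_k,\eta_k]$. The terms containing $k_1$ or $k_2$ average to zero over $\Lambda_n$. Hence the average of $[\xi_k,\eta_k]$ converges uniformly to $\zeta_f=(\partial_1f)\,\partial_2-(\partial_2f)\,\partial_1$ as $n\to\infty$.

On the other hand, $\|\xi_k\|_{C^1}\le Cn$. By Bessel's inequality, the average of $|\scp{u}{\eta_k}|$ over $\Lambda_n$ is at most $Cn^{-3/2}\|u\|_{L^2}$. Averaging \eqref{eq:ibp} and letting $n\to\infty$, we obtain
\[
\int\scp{u}{\zeta_f}\,e^{\mathrm i\scp{u}{\zeta}}h(H)\,\diff\nu=0 .
\]
As $\zeta$ is arbitrary, the finite signed measure $\scp{u}{\zeta_f}h(H)\,\nu$ vanishes. Therefore $\scp{u}{\zeta_f}=0$ almost everywhere. Using countably many $f$, finitely many charts and all pairs of coordinates, we conclude that $\diff u^\flat=0$ almost everywhere. Finally, $e^{\beta H}\mu$ is finite on $\{H\le E\}$ for any probability measure $\mu$, and a simply connected manifold has no non-zero harmonic one-form.
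\end{proof}

\section{Stochastic dissipative dynamics}\label{sec:dyn}

We return to surfaces. On a cylinder function $F=f(\scp{\omega}{\varphi_1},\dots,\scp{\omega}{\varphi_n})$, the generator of \eqref{eq:salt} is
\begin{equation}\label{eq:gen}
\mathcal AF=-\sum_j\partial_jf\;T_{\varphi_j}+\frac{\sigma^2}{2}\sum_i\big(X_i^2F-\beta\,T_i\,X_iF\big),\qquad X_i=X_{\psi_i},\quad T_i=T_{\psi_i}.
\end{equation}
Every term is defined on all of $\X$.

\subsection{Invariance for every noise field implies the Gibbs property}

Keep only the noise and dissipation in \eqref{eq:salt}, with $\sigma=1$ and a single stream function $\psi$. If $\Phi_r$ is the flow of $\xi_\psi$, the solution is
\begin{equation}\label{eq:thermostat}
\omega_t=\Phi_{r_t}\omega_0,\qquad \diff r_t=-\tfrac\beta2\,T_\psi(\Phi_{r_t}\omega_0)\,\diff t+\diff W_t,\qquad r_0=0 .
\end{equation}

\begin{proposition}\label{prop:forced}
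Let $\mu$ be a probability measure on $\X$. Suppose that for every $\psi$ the process \eqref{eq:thermostat} with initial law $\mu$ is global and stationary. Then $\mu$ is a Gibbs state.
\end{proposition}

\begin{proof}
We use the standard rule for time changes \cite{Tot66}. If a flow preserves a $\sigma$-finite measure $P$, and $f>0$ is locally integrable along orbits with divergent integral in both directions, then the flow run with the clock $\int f\,\diff t$ preserves $fP$.

Fix $\psi$ and parametrise the orbit of $\omega$ by $y=\int_0^re^{\beta H(\Phi_s\omega)}\,\diff s$. Write $\tilde\Phi_y$ for the reparametrised flow. By It\^o's formula, $y_t$ is a local martingale with quadratic variation $\int_0^te^{2\beta H(\omega_s)}\,\diff s$, and this diverges by stationarity. Hence $y_t$ is unbounded above and below, so $\tilde\Phi$ is complete $\mu$-almost everywhere.

Run with this clock, the process becomes $\tilde\Phi_{B_s}\omega_0$, where $B$ is a Brownian motion independent of $\omega_0$. The rule, applied to the shift on two-sided stationary paths, shows that this process preserves $\tilde\mu=e^{2\beta H}\mu$. If $\tilde\mu(A)<\infty$, the function $\ell(y)=\tilde\mu(\tilde\Phi_{-y}A)$ therefore satisfies $\ell(y)=\E\,\ell(y+B_s)$ for all $y$ and $s$. It is thus finite and affine, and being non-negative it is constant.

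So $\tilde\Phi$ preserves $\tilde\mu$. Changing time back with $\diff r=e^{-\beta H}\diff y$, we see that $\Phi$ preserves $e^{\beta H}\mu$. The autonomous flows generate a normal subgroup of $\Ham(M)$, and $\Ham(M)$ is simple \cite{Ban78}. Hence $e^{\beta H}\mu$ is invariant under the whole group.
\end{proof}

\subsection{Stationary solutions and mixing}\label{sec:stationary}

A \emph{stationary solution} of \eqref{eq:salt} with law $\mu$ is a stationary process $(\omega_t)_{t\ge0}$ with one-time law $\mu$ and continuous paths in some $H^{-s}$, such that $F(\omega_t)-\int_0^t\mathcal AF(\omega_r)\,\diff r$ is a martingale for every cylinder function $F$.

\begin{theorem}\label{thm:dyn}
Let $\sigma>0$, let the $\psi_i$ be smooth with $\sum_i\|\psi_i\|_{C^2}^2<\infty$, and let $\alpha$ be $\beta$-admissible. Then \eqref{eq:salt} has a stationary solution with law $\mu=\mu_{\beta,\alpha}$. If the $\psi_i$ generate a dense Lie subalgebra of $C^\infty(M)/\R$ under the Poisson bracket, this solution is mixing:
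\[
\lim_{t\to\infty}\E\big[F(\omega_t)F'(\omega_0)\big]=\int F\,\diff\mu\int F'\,\diff\mu\qquad\text{for all }F,F'\in L^2(\mu).
\]
\end{theorem}

The hypotheses hold, for instance, for the Laplace eigenfunctions normalised in $H^n$ with $n$ large. This is one of the choices of noise allowed in \cite{ST23}.

\begin{proof}
\emph{Step 1: finite systems.} Take $p>1$ from Proposition \ref{prop:Z} and $N$ large. For the circulations $\Gamma^N$, let $H^N$ be the function \eqref{eq:pv} with $G$ replaced by the kernel $G^\eta$ of \eqref{eq:cutoff}. On functions of the positions, $X_\varphi$ is the vector field $\sum_j\xi_\varphi(x_j)$. Put $T^N_\varphi=X_\varphi H^N$.

The kernels $G^\eta$ are bounded in $\K$ and agree with $G$ for $\rho\ge\log\eta+1$. They also equal $-\frac1{2\pi}\log\max(\operatorname{dist},\eta)+O(1)$. Since $\alpha^N$ is $p\beta$-admissible by Proposition \ref{prop:Z}, Lemma \ref{lem:finite} below and dominated convergence let us choose $\eta=\eta_N$ such that
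\[
\|e^{-\beta H^N}-e^{-\beta H}\|_{L^p}\le\frac1N,\qquad \|T^N_\varphi-T_\varphi\|_{L^N}\le\frac{\|\varphi\|_{C^2}}N\quad\text{for all }\varphi .
\]
Both norms refer to independent uniform positions.

Consider the diffusion with generator
\[
\mathcal A_N=\sum_j\frac1{\Gamma_j^N}\nabla^\perp_{x_j}H^N\cdot\nabla_{x_j}+\frac{\sigma^2}2\sum_{i\le N}\big(X_i^2-\beta T_i^NX_i\big).
\]
This is a symplectic Langevin system \cite{ABT19,ST23} with smooth coefficients on a compact manifold. Let $\mu^N$ be the probability measure with density proportional to $e^{-\beta H^N}$. In $L^2(\mu^N)$ the first part of $\mathcal A_N$ is antisymmetric, and the second is $-\frac{\sigma^2}2\sum X_i^*X_i$ with $X_i^*=-X_i+\beta T_i^N$. Hence $\mu^N$ is invariant, and the semigroup $S^N_t$ satisfies
\begin{equation}\label{eq:energy}
\sigma^2\int_0^\infty\sum_{i\le N}\|X_iS_t^NF\|_{L^2(\mu^N)}^2\,\diff t\le\|F\|_{L^2(\mu^N)}^2 .
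\end{equation}
Start the system from $\mu^N$ and put $\omega^N_t=\sum_j\Gamma^N_j(\delta_{x_j(t)}-m)$. On cylinder functions, $\mathcal A_N$ is given by \eqref{eq:gen} with $T^N$ in place of $T$ and with $i\le N$.

\emph{Step 2: the limit.} The densities of the $\mu^N$ are bounded in $L^p$. By H\"older's inequality, the bounds and approximations in Lemma \ref{lem:noise}(iii) and (iv) therefore pass to every $L^q(\mu^N)$, uniformly for large $N$, and to $L^q(\mu)$. The Burkholder--Davis--Gundy inequality gives
\[
\E\,|\scp{\omega^N_t-\omega^N_r}{\varphi}|^4\le C\|\varphi\|_{C^2}^4|t-r|^2,\qquad|t-r|\le1 .
\]
Apply this to the $e_j$, whose $C^2$ norms grow polynomially. By Kolmogorov's criterion, the processes are tight in $C([0,\infty);H^{-s})$ for large $s$. Let $(\omega_t)$ be a limit point. It is stationary, and its law at each time is $\mu$ by Theorem \ref{thm:main}(iii).

We have $\mathcal A_NF-\mathcal AF\to0$ in $L^1(\mu^N)$. By Lemma \ref{lem:noise}(iii) and (iv), both $F$ and $\mathcal AF$ can be approximated by bounded continuous functions on $H^{-s}$, in $L^1(\mu)$ and uniformly in $L^1(\mu^N)$. The martingale property therefore passes to the limit.

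\emph{Step 3: decay of correlations.} Let $F$ and $B$ be cylinder functions, with $F$ bounded, and put
\[
C(t)=\E\big[F(\omega_t)\,(-X_iB+\beta T_iB)(\omega_0)\big].
\]
By the same approximations, $C(t)$ is the limit of $\int B\,X_iS_t^NF\,\diff\mu^N$ along our subsequence. By \eqref{eq:energy} and Fatou's lemma, $C\in L^2(0,\infty)$. The martingale property and stationarity show that $C$ is Lipschitz. Hence $C(t)\to0$.

The set of $F'\in L^1(\mu)$ with $\E[F(\omega_t)F'(\omega_0)]\to0$ is a closed subspace. Suppose we know that every $f\in L^\infty(\mu)$ annihilating all the functions $-X_iB+\beta T_iB$ is constant. By the Hahn--Banach theorem, this subspace then contains every $F'$ of mean zero. Mixing follows, since bounded cylinder functions are dense in $L^2(\mu)$.

\emph{Step 4: such an $f$ is constant.} The assumption on $f$ reads
\[
\int f\,X_i(Be^{-\beta H})\,\diff\nu_\alpha=0
\]
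for all cylinder functions $B$. Approximate the kernel of $H_\eta$ in $C^\infty$ by kernels of finite rank. By Lemma \ref{lem:noise}(iv), this gives cylinder functions $H_{(j)}$ with $H_{(j)}\to H$ and $X_iH_{(j)}\to T_i$ in every $L^q(\nu_\alpha)$. The identity thus extends to $B=A\,h(H)e^{\beta H}$, for any cylinder function $A$ and any $h\in C_c^\infty(\R)$. Taking $h(\cdot/n)$ with $h(0)=1$ and letting $n\to\infty$, we get $\int f\,X_iA\,\diff\nu_\alpha=0$.

The functions $\varphi$ such that $\int fX_\varphi A\,\diff\nu_\alpha=0$ for all cylinder $A$ form a closed Lie subalgebra. It contains the constants and the $\psi_i$, so it is all of $C^\infty(M)$. If $g_t$ is a Hamiltonian isotopy generated by $\varphi_t$, then $\partial_t(A\circ g_t)=X_{\varphi_t\circ g_t}(A\circ g_t)$. Hence $f\nu_\alpha$ is invariant, and $f$ is constant by Corollary \ref{cor}(b).
\end{proof}

\section{Examples}\label{sec:examples}

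\subsection{The ensembles of Onsager and Kraichnan}
If $a=0$ and $\Gamma$ is finite, then $\mu_{\beta,\alpha}$ is Onsager's canonical ensemble on a finite-dimensional coadjoint orbit. If $\Gamma$ is empty, then $\mu_{\beta,\alpha}$ is Gaussian. Its coefficients $\scp{\omega}{e_j}$ are independent with variance $a^2\lambda_j/(\lambda_j+\beta a^2)$, which is Kraichnan's energy--enstrophy ensemble. When both parts are present they interact through $H$, but by \eqref{eq:window} neither changes the critical temperatures of the other.

\subsection{Infinitely many vortices}
Take $a=0$ and $\Gamma_i=1/i$, so that the circulations are not summable. Among sets $S$ of size $n$, the sum $\sum_{i<j\in S}\Gamma_i\Gamma_j$ is largest for $S=\{1,\dots,n\}$. It equals $\frac12$ for $n=2$, and it increases by $h_n/(n+1)\le\frac12$ when $n$ increases by one. The Gibbs state therefore exists exactly for $\beta>-8\pi$. In general, \eqref{eq:window} shows that the admissible values of $\beta$ are bounded above if and only if circulations of both signs occur.

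\subsection{Smooth vorticities, patches and sheets}
Smooth vorticities, vortex patches, vorticities in $L^p$ with $p>1$, and vortex sheets of finite energy all lie in $H^{-1}$. By Corollary \ref{cor}(a), no Gibbs state charges the non-zero elements of any of these classes, at any temperature. In particular, no procedure for restricting a Gaussian measure to one of their orbits can produce a Gibbs state. This does not conflict with the theory of \cite{Mil90,RS91}, whose equilibria are Young measures describing the weak closure of an orbit.

\section{Summary and discussion}\label{sec:summary}

We have determined the Gibbs states of an ideal fluid directly from the coadjoint action. On a closed surface, the extremal states are indexed by a white noise amplitude and a square-summable family of circulations, subject to \eqref{eq:window}. They are limits of point vortex ensembles, and they carry stationary, mixing solutions of the dissipative SALT-Euler equation. In higher dimensions there are no Gibbs states of finite energy with non-zero vorticity.

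Several questions remain. We have not proved uniqueness for the solutions in Theorem \ref{thm:dyn}. For one fixed family $(\psi_i)$, equation \eqref{eq:salt} could have invariant measures that are not Gibbs states, and our classification says nothing about those. Nor does it cover fields whose energy cannot be renormalised as in Definition \ref{def:X}, or fields of infinite energy when $d\ge3$. Finally, it would be interesting to include boundaries, and the harmonic part of the velocity on surfaces of positive genus.

\appendix
\section{Auxiliary results and proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:noise}}\label{app:noise}

Put $c=a^2m+\sum\Gamma_i^2\delta_{x_i}$. For smooth kernels $k$, define $Q(k)$ by \eqref{eq:Q} with this measure.

\emph{Part (i).} We have $\sum\gamma_j^2=a^2$ and $\max\gamma_j\to0$. Let the points $y_j$ be independent and uniform. By Lindeberg's theorem, $\sum\gamma_j(\delta_{y_j}-m)\to a\mathsf w$ in law in $H^{-2}$; tightness follows from the bounded second moments in $H^{-3/2}$. Also, $\sum\gamma_j^2f(y_j)\to a^2\int f\,\diff m$ in probability for continuous $f$. The contribution of the $\Gamma_i$ is independent of this one and converges in mean square. This proves (i). It also shows that $Q(k)$ converges in law along $\alpha^N$ for every smooth $k$.

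\emph{Part (iii) for smooth kernels.} By the previous step and Fatou's lemma, we may assume that $a=0$ and that $\Gamma$ is finite. Burkholder's inequality gives $\|\sum d_j\|_q^2\le C_q\sum\|d_j\|_q^2$ for martingale differences $d_j$, and the first bound follows. Let $k^\circ$ be $k$ centred in each variable. Then
\[
Q(k)=\sum_{i\ne j}\Gamma_i\Gamma_jk^\circ(x_i,x_j)+\sum_i\Gamma_i^2\,(k^\circ-k)(x_i,x_i).
\]
The function $k^\circ-k$ is a signed sum of three averages of $k$. So the second term has norm at most $3\kappa_\alpha\|k\|_{L^q}$. For the first term, apply Burkholder's inequality in the larger index and then, conditionally, in the smaller one.

\emph{Part (ii).} Cover $\mathsf C$ by coordinate cubes $U_j$ of bounded geometry, with boundedly many for each unit of $\rho$. Let $\rho_j$ be a value of $\rho$ on $U_j$, or $0$ if $U_j$ does not meet the end. Choose $\vartheta_j\in C_c^\infty(U_j)$ with uniformly bounded derivatives and $\sum\vartheta_j^2=1$. Expanding each $\vartheta_jk$ in a Fourier series on $U_j$, we obtain for every $k\in\K$
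\[
k=\sum_{j}\sum_{l\in\mathbb Z^4}k_{jl}f_{jl},\qquad |k_{jl}|\le C\frac{1+|\rho_j|}{(1+|l|)^5}\|k\|_5,\qquad\|f_{jl}\|_{L^2}\le Ce^{\rho_j}.
\]
Here the smooth kernel $f_{jl}$ is $\vartheta_j$ times a Fourier mode. By the $L^2$ bound just proved, almost surely
\[
\sum_{j,l}\frac{1+|\rho_j|}{(1+|l|)^5}\,|Q(f_{jl})|<\infty .
\]
On this event, $k\mapsto\sum k_{jl}Q(f_{jl})$ is a linear functional on $\K$. By dominated convergence it is continuous under bounded convergence. For each smooth $k$ it equals $Q(k)$ almost surely, by the same $L^2$ bound. Since $C^\infty(M\times M)$ is separable, it almost surely equals $Q$ on all smooth kernels at once. This proves (ii). Part (iii) now extends to $k\in\K$ by \eqref{eq:cutoff} and Fatou's lemma.

\emph{Part (iv).} Put $k_\eta=\chi_\eta(R(x)-G)$. Then $H_\eta-H=\frac12Q_\omega(k_\eta)$ and $X_\varphi H_\eta-T_\varphi=\frac12Q_\omega(V_\varphi k_\eta)$. Both kernels are $O(|\rho|)$ and supported in $\{\rho\le\log\eta+1\}$. They tend to zero in $L^q$, and (iii) applies. \qed

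\subsection{Proof of Proposition \ref{prop:Z}}\label{app:Z}

The Robin term in $H$ is bounded by $\kappa\sup|R|$, and we omit it. Write $r_{ij}=\operatorname{dist}(x_i,x_j)$ and $e(S)=\sum_{i<j\in S}\Gamma_i\Gamma_j$. We begin with the criterion for finitely many vortices (compare \cite{AS25}), which we prove by the classical method of Hepp sectors.

\begin{lemma}\label{lem:finite}
Let $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ with $n\ge2$, and put $w_\eta=\prod_{i<j}\max(r_{ij},\eta)^{\beta\Gamma_i\Gamma_j/2\pi}$. If $(0,\Gamma)$ is $\beta$-admissible, then $\sup_{0\le\eta\le1}w_\eta$ is integrable on $M^n$. If \eqref{eq:window} fails for $S=\{1,\dots,n\}$, then $w_0$ is not integrable.
\end{lemma}

\begin{proof}
Starting from singletons, repeatedly merge the two closest clusters of points. This produces a spanning tree with edge lengths $t_1\le\dots\le t_{n-1}$. Put $t_n=\max(1,\operatorname{diam}M)$ and $s_l=t_l/t_{l+1}$. If $i$ and $j$ are first joined at step $l$, then $t_l\le r_{ij}\le nt_l$.

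Let $E_l$ be the sum of $\beta e(S)/2\pi$ over the clusters $S$ present after step $l$. For these clusters $\sum(|S|-1)=l$, so admissibility gives $2l+E_l>0$. Now
\[
w_\eta\le C\prod_{l<n}\Big(\frac{\max(t_l,\eta)}{\max(t_{l+1},\eta)}\Big)^{E_l}\le C\prod_{l<n}s_l^{\min(E_l,0)} .
\]
For each of the finitely many ordered trees, the law of the edge lengths is bounded by $C\prod t_l\,\diff t_l=C'\prod s_l^{2l-1}\,\diff s_l$. The first claim follows.

For the second claim, consider the set where all the $r_{ij}$ lie in $[\epsilon,2n\epsilon]$. For small $\epsilon$ it has measure at least $c\epsilon^{2(n-1)}$, and on it $w_0\ge c\epsilon^{\beta e(S)/2\pi}$. Summing over $\epsilon=(4n)^{-j}$ gives a divergent series.
\end{proof}

\paragraph{Necessity.}
Approximate $G$ in $L^2$ by its spectral truncations and use Lemma \ref{lem:noise}(iii). This gives
\[
\E\big[\tfrac12Q_\omega(G)\,\big|\,(x_i)_{i\in S}\big]=\sum_{i<j\in S}\Gamma_i\Gamma_jG(x_i,x_j),\qquad
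\E\big[\tfrac12Q_\omega(G)\,\big|\,Z_1\big]=\frac{a^2(Z_1^2-1)}{2\lambda_1}.
\]
If $Z(\beta,\alpha)<\infty$, Jensen's inequality shows that the exponential of $-\beta$ times either expression is integrable. Lemma \ref{lem:finite} and a Gaussian integral then give \eqref{eq:window}.

\paragraph{Sufficiency.}
Let $\alpha$ be $\beta$-admissible. We may assume that $\beta\ne0$ and $\kappa:=\kappa_\alpha>0$.

\emph{Step 1: room in the temperature.} Put $b(S)=-\beta e(S)/(4\pi(|S|-1))$, so that $b(S)<1$. We claim that $\sup_Sb(S)<1$. Since $\sum_{i\le n}|\Gamma_i|=o(\sqrt n)$, we have $b(S)\to0$ uniformly as $|S|\to\infty$. A sequence of sets of fixed size has a subsequence consisting of a fixed set $S'$ together with indices that tend to infinity. Along it, $b$ converges to a limit that is at most $\max(0,b(S'))$, and is zero if $|S'|\le1$. This proves the claim.

We can therefore fix $p_1>p>1$ such that $\alpha$ is $p_1\beta$-admissible. Define $q$ by $1/p=1/p_1+2/q$, and put
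\[
t=-q\beta,\qquad\delta=\min\big(1,(4|t|\kappa)^{-1}\big),\qquad\Psi(z)=e^{|z|}-1-|z| .
\]

\emph{Step 2: splitting the kernel.} Let $G_0=\sum_{j\le J}e^{-\tau\lambda_j}\lambda_j^{-1}e_j\otimes e_j$ and $k=G-G_0$. We can choose $\tau>0$ small and then $J$ large so that
\begin{equation}\label{eq:small}
\sup_y\int\Psi\big(k(\cdot,y)\big)\,\diff m\le\delta^2 .
\end{equation}
Indeed, $\int e^{4|G(\cdot,y)|}\diff m$ is bounded in $y$. By Jensen's inequality, the same bound holds for $e^{\tau\Delta}G$, to which $G_0$ converges uniformly as $J\to\infty$. So $\int e^{2|k(\cdot,y)|}\diff m$ stays bounded. Also $\sup_y\|k(\cdot,y)\|_{L^2}\to0$, because $\{G(\cdot,y)\}_{y\in M}$ is compact in $L^2$. Now use $\Psi(z)\le|z|e^{|z|}$ and the Cauchy--Schwarz inequality.

\emph{Step 3: splitting the vortices.} For $u_0>0$ put
\[
\epsilon=\sup_{0<u\le u_0}\ u\sum_{|\Gamma^N_i|\ge u}|\Gamma_i^N| .
\]
The numbers \eqref{eq:gamma} contribute at most $2a^2/h_N$ to this quantity; this is the reason for choosing them unequal. The contribution of $\Gamma$ tends to zero as $u_0\to0$, by dominated convergence. Hence $\epsilon$ is as small as we wish when $u_0$ is small and $N$ is large.

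From now on write $\Gamma_i$ for the entries of $\Gamma^N$, listed by decreasing absolute value. Let $F=\{i:|\Gamma_i|>u_0\}$, and let $I$ be its complement. For fixed $u_0$ and large $N$, the circulations in $F$ form a fixed finite subfamily of the original family. The sum $\kappa_I=\sum_{j\in I}\Gamma_j^2$ is as close to $a^2$ as we wish when $u_0$ is small. Decompose the energy as $H_F+U+Y_1+Y_2$, where
\begin{align*}
H_F&=\sum_{i<j\in F}\Gamma_i\Gamma_jG(x_i,x_j), & U&=\sum_{i<j\in I}\Gamma_i\Gamma_jG_0(x_i,x_j),\\
Y_1&=\sum_{i\in F,\,j\in I}\Gamma_i\Gamma_jG_0(x_i,x_j), & Y_2&=\sum_{j\in I}\sum_{i<j}\Gamma_i\Gamma_jk(x_i,x_j).
\end{align*}
In $H_F$ both indices lie in $F$, and in $U$ both lie in $I$, so these two terms are independent. By H\"older's inequality it suffices to bound
\[
\E e^{-p_1\beta H_F},\qquad\E e^{-p_1\beta U},\qquad\E e^{tY_1},\qquad\E e^{tY_2}
\]
uniformly for large $N$, for one small $u_0$. The first is finite by Lemma \ref{lem:finite}. The third is bounded by Hoeffding's lemma, applied conditionally on $(x_i)_{i\in F}$.

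\emph{Step 4: the term $U$.} Put $\omega_I=\sum_{j\in I}\Gamma_j(\delta_{x_j}-m)$. Up to a bounded quantity, $U$ equals $\frac12\scp{\omega_I\otimes\omega_I}{G_0}$, which is non-negative. This settles the case $\beta>0$. For $\beta<0$, let $Z$ be a standard Gaussian vector in $\R^J$ and put
\[
\phi=\sum_{j\le J}\big(p_1|\beta|e^{-\tau\lambda_j}/\lambda_j\big)^{1/2}Z_je_j .
\]
Then $\|\phi\|_{L^2}^2\le p_1|\beta||Z|^2/\lambda_1$ and $\|\phi\|_\infty^2\le C_J\|\phi\|_{L^2}^2$. Moreover,
\[
\E\exp\Big(\frac{p_1|\beta|}2\scp{\omega_I\otimes\omega_I}{G_0}\Big)=\E_Z\prod_{j\in I}\int e^{\Gamma_j\phi}\,\diff m .
\]
If $|\Gamma_j|\|\phi\|_\infty\le\sqrt\epsilon$, the logarithm of the $j$th factor is at most $\frac12e^{\sqrt\epsilon}\Gamma_j^2\|\phi\|_{L^2}^2$. Otherwise it is at most $|\Gamma_j|\|\phi\|_\infty$, and by the definition of $\epsilon$ these terms add up to at most $\sqrt\epsilon\|\phi\|_\infty^2$. The product is therefore at most
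\[
\exp\Big(\big(e^{\sqrt\epsilon}\kappa_I+2C_J\sqrt\epsilon\big)\frac{p_1|\beta|}{\lambda_1}\,\frac{|Z|^2}2\Big).
\]
Since $p_1|\beta|a^2<\lambda_1$, this has bounded expectation for small $u_0$ and large $N$.

\emph{Step 5: the term $Y_2$.} On functions on $M$, use the Orlicz norm
\[
\|f\|_*=\inf\Big\{K>0:\int\Psi(\delta f/K)\,\diff m\le\delta^2\Big\}.
\]
By \eqref{eq:small}, $\|k(\cdot,y)\|_*\le\delta$. Since $\Psi(sz)\le s^2\Psi(z)$ for $|s|\le1$, every $f$ of mean zero satisfies
\begin{equation}\label{eq:orlicz}
\int e^{sf}\,\diff m\le1+\int\Psi(sf)\,\diff m\le\exp\big(s^2\|f\|_*^2\big)\qquad\text{if }|s|\|f\|_*\le\delta .
\end{equation}
Let $\phi_j=\sum_{i<j}\Gamma_ik(x_i,\cdot)$ and $K_j=\|\phi_j\|_*$, so that $Y_2=\sum_{j\in I}\Gamma_j\phi_j(x_j)$. For $j\in I$, the ordering of the circulations gives $|\Gamma_j|K_j\le\delta\epsilon$. Arrange that $2|t|\epsilon\le1$. Applying \eqref{eq:orlicz} to the points $x_j$ one at a time, we get
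\[
\E\exp\Big(2tY_2-4t^2\sum_{j\in I}\Gamma_j^2K_j^2\Big)\le1 .
\]
The Cauchy--Schwarz and Jensen inequalities then give
\begin{equation}\label{eq:Y2}
\big(\E e^{tY_2}\big)^2\le\E\exp\Big(4t^2\sum_{j\in I}\Gamma_j^2K_j^2\Big)\le\max_j\E\exp\big(4t^2\kappa K_j^2\big).
\end{equation}

It remains to bound the tails of $K_j$. For fixed $y$, independence and \eqref{eq:orlicz} give $\E e^{\pm\phi_j(y)/\sqrt\kappa}\le e^{\delta^2}$. Since $\Psi(z)\le2(\cosh z-1)$, it follows that $\E\int\Psi(\phi_j/\sqrt\kappa)\,\diff m\le4\delta^2$. By convexity,
\[
\|f\|_*\le K\Big(1+\delta^{-2}\int\Psi(\delta f/K)\,\diff m\Big)\qquad\text{for every }K>0 .
\]
Taking $K=\delta\sqrt\kappa$ yields $\E K_j\le5\delta\sqrt\kappa$. Moving $x_i$ changes $K_j$ by at most $2\delta|\Gamma_i|$. McDiarmid's bounded differences inequality therefore gives
\[
\mathbb P\big(K_j\ge(5+s)\delta\sqrt\kappa\big)\le e^{-s^2/2},\qquad s\ge0 .
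\]
Since $4t^2\kappa^2\delta^2\le\frac14$, the right-hand side of \eqref{eq:Y2} is bounded by an absolute constant. This completes the proof. \qed

\end{document}
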